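\documentclass[10pt, onecolumn]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\iw}{\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,}

\begin{document}

\begin{titlepage}
\begin{center}
\Huge{Optimal fluctuation-dissipation relations far from equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\normalsize

\begin{abstract}
Far from equilibrium a response function can still be written as a steady-state correlation function. That correlation, however, involves the steady-state potential of all the variables, including those that cannot be observed. Here we derive fluctuation-dissipation (F-D) relations that contain only measured responses, measured correlations, and the entropy production rate. They hold for nonlinear Langevin and jump dynamics with any number of hidden variables. One has a closed form: if $H(\omega)$ is the dimensionless violation of the equilibrium F-D theorem by a coordinate, entropy is produced at a rate of at least $\int\frac{d\omega}{2\pi}[H-\frac12\ln(1+2H)]$. For one observed coordinate with rational spectra we prove that the relations are optimal. They give exactly the least entropy production in that coordinate that is compatible with the data. They also predict relaxation from fluctuations with an error bound whose constants cannot be improved. Several recent inequalities follow as weaker special cases. For linear networks we obtain a further bound on the total entropy production.
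\end{abstract}
\end{titlepage}

At equilibrium the F-D theorem turns a measurement of fluctuations into a prediction of response, with no model of the system \cite{Kubo}. Xing \cite{Xing} extended the theorem to nonequilibrium steady states of
\begin{equation}
d\mathbf{x}/dt=\mathbf{G}(\mathbf{x})+\mathbf{g}(\mathbf{x})\zeta(t),\qquad \mathbf{gg}^T=2\mathbf{D}, \label{sde}
\end{equation}
where $\zeta$ is unit Gaussian white noise. If $\rho=e^{-\phi}$ is the steady-state density, the relaxation of a quantity $O$ after removal of a perturbation $\delta\lambda$ is $-\Cov(O(t),\partial_\lambda\phi(0))\,\delta\lambda$. Related identities appear in \cite{Agarwal,Speck,Chetrite,Prost,Baiesi,Seifert}. They require $\phi$, or the forces, as functions of the complete state, while an experiment usually follows only a few coordinates.

Other results avoid $\phi$, each at a price. The Harada-Sasa equality \cite{Harada} gives the entropy production if every coordinate is probed. Applied to one coordinate, it gives neither an upper nor a lower bound (see case 1). Exact fluctuation-response identities \cite{Aslyamov,Chun,Kwon} need the response to a perturbation at every point of the state space. Fluctuation-response inequalities \cite{DechantSasa,Dechant,Zheng} limit the size of the response, and Dechant \cite{Dechant} left open how his finite-frequency inequality is related to F-D violation and dissipation. Closest to the present work are the bounds on F-D violation by Cugliandolo, Dean and Kurchan \cite{CDK} and by Gu \cite{Gu}, and the bounds on the entropy production of partially observed systems by Di Terlizzi and Baiesi \cite{DiTerlizzi,BDT}. None of them determines how much dissipation a given pair of response and correlation functions requires. We determine it here for the entropy produced in an observed coordinate.

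\section{Theory}
\subsection{Forward and backward descriptions of a steady state}

This subsection collects known facts. We read Eqn.~\ref{sde} in the It\^o sense, with smooth Lipschitz coefficients and a smooth positive steady-state density $\rho$. Some coordinates may be periodic. The local mean velocity and the entropy production rate are
\begin{equation}
\nu=\mathbf{G}-\rho^{-1}\nabla\cdot(\mathbf{D}\rho),\qquad \sigma=\av{\nu^T\mathbf{D}^{-1}\nu}.
\end{equation}
We allow a singular $\mathbf D$, with $\sigma=\infty$ if $\nu$ leaves its range.

An experiment with $\ell$ channels is specified by a smooth matrix $\mathbf a(\mathbf x)$ with $\ell$ columns. One applies weak forces $f(t)$ and records the conjugate displacements $Y(t)$,
\begin{equation}
\delta\mathbf G=\mathbf{Da}\,f(t),\qquad dY=\mathbf a^T\circ d\mathbf x,
\end{equation}
where $\circ$ is the Stratonovich product. For invertible $\mathbf D$ any perturbation of the drift has this form. A column $\nabla O$ records a state function $O(\mathbf x)$. We normalize the channels so that $\av{\mathbf a^T\mathbf{Da}}=I$, and assume that $\kappa=\sup_{\mathbf x}\|\mathbf a^T\mathbf{Da}\|$ is finite. Define
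\begin{equation}
w=\mathbf a^T\nu,\qquad e=\rho^{-1}\nabla\cdot(\rho\mathbf{Da}),\qquad \sigma_a=\av{|w|^2}\le\kappa\sigma. \label{sa}
\end{equation}
The last step is the Cauchy-Schwarz inequality. For observed coordinates with additive noise, $\kappa=1$ and $\sigma_a$ is the usual partial entropy production of those coordinates \cite{BDT}. We assume that $w$ and $e$ have finite variances and absolutely integrable auto- and cross-covariance functions.

Under these conditions the time-reversed process is a diffusion with the same $\mathbf D$ and with drift $\mathbf G-2\nu$ \cite{Nelson,HP}. Applying It\^o's formula in each direction of time gives
\begin{equation}
dY=b\,dt+\sqrt2\,dB=\tilde b\,dt+\sqrt2\,dN,\qquad b=w+e,\quad \tilde b=w-e. \label{fb}
\end{equation}
Both $\dot B$ and $\dot N$ have zero mean and covariance $I\delta(t-t')$. An increment of $B$ is uncorrelated with every function of the \emph{earlier} trajectory, and an increment of $N$ with every function of the \emph{later} trajectory. The mean velocity is $v=\av{\dot Y}=\av w$. We write
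\[
\sigma'=\sigma_a-|v|^2=\av{|w-v|^2}.
\]

Let $O$ be any function of the trajectory at times $t\ge0$, with finite variance. By Girsanov's formula its response is a correlation with the noise \cite{CKP},
\begin{equation}
R_O(s)\equiv\frac{\delta\av O}{\delta f(s)}=\frac1{\sqrt2}\Cov(O,\dot B(s)). \label{resp}
\end{equation}
Put $C_O(s)=\Cov(O,\dot Y(s))$. For $s<0$, Eqn.~\ref{fb} gives $C_O(s)=\Cov(O,\tilde b(s))$ and $R_O(s)=-\Cov(O,e(s))$. The latter is Agarwal's form of the response computed in \cite{Xing}. The violation of the equilibrium F-D theorem is therefore \cite{Speck,Chetrite}
\begin{equation}
\Delta_O\equiv C_O(0^-)-R_O(0^-)=\Cov(O,w(0)). \label{viol}
\end{equation}

For the velocity itself, let $C(t)=\Cov(\dot Y(t),\dot Y(0))$ and $R(t)=\delta\av{\dot Y(t)}/\delta f(0)$. Their transforms $\int dt\,e^{i\omega t}(\cdot)$ are the spectrum $S(\omega)$ and the mobility $\mu(\omega)$, with $S(\infty)=2I$ and $\mu(\infty)=I$. The violation spectrum is
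\begin{equation}
H(\omega)=S(\omega)-\mu(\omega)-\mu(\omega)^\dagger .
\end{equation}
In the time domain the delta functions cancel, leaving $H(t)=\Cov(b(t),w(0))$ for $t>0$ and $H(-t)=H(t)^T$.

\subsection{General fluctuation-dissipation relations}

By Eqn.~\ref{resp}, the linear regression of $O$ on the noise $B$ at positive times leaves the residual
\[
\eta_O=O-\av O-\sqrt2\int_0^\infty R_O(s)\cdot dB(s),
\]
whose variance is
\begin{equation}
V_O=\Var O-2\int_0^\infty|R_O(s)|^2ds .
\end{equation}
Since $w(0)$ is uncorrelated with later noise, Eqn.~\ref{viol} gives $\Delta_O=\Cov(\eta_O,w(0))$. The Cauchy-Schwarz inequality then yields
\begin{equation}
|\Delta_O|^2\le\sigma'\left[\Var O-2\int_0^\infty|R_O(s)|^2ds\right]. \label{I}
\end{equation}

Now take $O=\int_0^\infty\theta(t)\cdot dY(t)$, with $\theta$ continuous and of compact support. Then
\begin{align*}
\Delta_O&=\int_0^\infty H(t)^T\theta(t)\,dt,\\
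V_O&=\iint\theta(t)^TC(t-t')\theta(t')\,dt\,dt'-2\int_0^\infty\Big|\int R(t-s)^T\theta(t)\,dt\Big|^2ds
\end{align*}
depend only on $\mu$ and $S$. Applying the same argument to each component $w_\alpha$, we obtain
\begin{equation}
\boxed{\;\kappa\sigma\ge\sigma_a\ge|v|^2+\Sigma[\mu,S],\qquad \Sigma[\mu,S]=\sum_{\alpha=1}^{\ell}\sup_\theta\frac{\Delta_{O,\alpha}^2}{V_O}\;} \label{II}
\end{equation}
with $0/0$ read as $0$. Equivalently, $\Sigma$ is the mean square of the projection of $w(0)$ on the closed span of these residuals.

There is also a closed-form relation that uses $H$ alone. Consider
\begin{equation}
Z=\sqrt2\,Y-B,\qquad \dot Z=\dot N+\sqrt2\,w, \label{Z}
\end{equation}
where the second expression follows from Eqn.~\ref{fb}. As in input-output theory \cite{GC}, one may view $B$ as the noise arriving from the bath and $Z$ as the noise returned to it. We compute the spectrum of $\dot Z$ from each expression.

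By Eqn.~\ref{resp} the cross spectrum of $\dot Y$ and $\dot B$ is $\sqrt2\mu$. The first expression thus gives $2S-2\mu-2\mu^\dagger+I=I+2H$.

For the second, the covariance $\Cov(\dot N(t),\sqrt2w(0))$ vanishes for $t<0$. For $t>0$ it equals $k(t)=2\Cov(e(t),w(0))$, because $\dot N=\dot B+\sqrt2e$. Let $K(\omega)=\int_0^\infty e^{i\omega t}k(t)dt$, and let $S_w$ be the spectrum of $w$. The joint spectral matrix of $\dot N$ and $\sqrt2w$ is positive semidefinite, so $2S_w\ge K^\dagger K$. Hence
\begin{equation}
I+2H=I+K+K^\dagger+2S_w\ge(I+K)^\dagger(I+K).
\end{equation}
Taking the trace of the equality and the determinant of the inequality gives
\begin{equation}
\tr H-\tfrac12\ln\det(I+2H)\le\tr S_w-\ln|F|,\qquad F=e^{-\tr K}\det(I+K).
\end{equation}
The integral of $\tr S_w$ over $d\omega/2\pi$ is $\sigma'$. Appendix A shows that $\int\ln|F|\,d\omega\ge0$, because $K$ is a one-sided transform. Therefore
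\begin{equation}
\boxed{\;\kappa\sigma\ge\sigma_a\ge|v|^2+\Psi[H],\qquad \Psi[H]=\iw\Big[\tr H-\tfrac12\ln\det(I+2H)\Big]\;} \label{III}
\end{equation}
The integrand is nonnegative and vanishes only where $H=0$. Data from any frequency band thus give a valid bound, and violations of opposite sign cannot cancel.

Eqn.~\ref{III} restores a prediction of relaxation from fluctuations. Let $X(t)f$ be the extra mean displacement at time $t$ caused by a constant force switched on at time $0$. If $Y$ is a state function, $X(t)f$ is by linearity also the relaxation $\bar Y(0)-\bar Y(t)$ after the force is removed, which is the protocol of \cite{Xing}. From the unperturbed fluctuations form
\[
X_{FD}(t)=tI+\int_{0^+}^t(t-s)C(s)\,ds .
\]
For one channel this is $\frac12\Var[Y(t)-Y(0)]$. Appendix B derives from Eqn.~\ref{III} that, for every $t>0$,
\begin{equation}
\|X(t)-X_{FD}(t)\|_F\le\sqrt{\frac{\sigma't^3}{6}}+\frac{\sigma't^2}{2}, \label{IV}
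\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Relative to the free response $t$, the error is small as long as $\sigma't\ll1$. Neither a relaxation rate nor the number of hidden variables enters.

\subsection{Optimality of the relations}

Take one channel, and put $p=-i\omega$ and
\begin{equation}
\Lambda=S-2|\mu|^2,\qquad\text{so that}\qquad 1+2H=|2\mu-1|^2+2\Lambda .
\end{equation}
The finite-frequency inequality of \cite{Dechant} states that $\Lambda\ge0$. We call the data \emph{rational} if
\begin{itemize}
\item $\mu$ is a real rational function of $p$, with poles in $\re p<0$ and $\mu(\infty)=1$;
\item $\Lambda\ge0$ is an even rational function of $\omega$, with no real poles and $\Lambda(\infty)=0$.
\end{itemize}
This is the case of finitely many damped modes. The following statements are proved in Appendix C.

\medskip\noindent
(i) \emph{For any $v$ and any rational data, the minimum of $\sigma_a$ over all systems with these $v,\mu,S$, linear or nonlinear and of any dimension, equals $v^2+\Sigma[\mu,S]$.}

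\medskip\noindent
(ii) \emph{For any $v$ and any even rational $H\ge-\frac12$ with no real poles and $H(\infty)=0$, the minimum of $\sigma_a$ over all systems with these $v,H$ equals $v^2+\Psi[H]$.}

\medskip\noindent
(iii) \emph{Neither constant in Eqn.~\ref{IV} can be lowered, even if the other is raised.}

\medskip
So for rational data no lower bound on $\sigma_a$ built from $v$, $\mu$ and $S$ can exceed Eqn.~\ref{II}. The proof also evaluates the supremum in that equation by one polynomial factorization and one Lyapunov equation (Eqn.~\ref{explicit}).

\section{Special cases and analytical tests}

We now apply the relations to linear networks, recover earlier inequalities from them, and extend them to inertial and jump dynamics.

\medskip
{\bf Case 1}: Let $\mathbf G=-A\mathbf x$ be stable, with a constant positive definite $\mathbf D$, and let one coordinate be observed. After a linear change of variables, $\mathbf D=I$ and $Y=x_1$. The mobility matrix of all the coordinates is $m=p(p+A)^{-1}$, and their velocity spectrum is $2mm^\dagger$. With a bar for complex conjugation, $m^{-1}+\bar m^{-1}=2I$, so $m+\bar m=2m\bar m$. The violation spectrum of coordinate $i$ is then
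\begin{equation}
H_{ii}=2\sum_jm_{ij}\overline{(m_{ij}-m_{ji})},\qquad \sum_iH_{ii}=\|m-m^T\|_F^2 . \label{Hii}
\end{equation}
The Harada-Sasa equality says that $\sum_iH_{ii}$ integrates to $\sigma$. For the observed coordinate, $H=H_{11}$ and $\Lambda=2\sum_{j>1}|m_{1j}|^2$. The Cauchy-Schwarz inequality gives
\[
H^2\le2\Lambda\sum_{j>1}|m_{1j}-m_{j1}|^2\le\Lambda\|m-m^T\|_F^2 .
\]
The \emph{total} entropy production of the network thus obeys
\begin{equation}
\sigma\ge\iw\frac{(S-2\re\mu)^2}{S-2|\mu|^2}. \label{V}
\end{equation}
The numerator is the squared F-D violation, and the denominator is the slack in Dechant's inequality. Eqn.~\ref{V} and its nonlinear counterpart, Eqn.~\ref{II}, supply the connection asked for in \cite{Dechant}.

With one hidden variable and $A_{12}\neq0$, every step above is an equality. That fluctuations and response determine $\sigma$ in the two-variable model was shown in \cite{Moueddene}; Eqn.~\ref{V} remains valid for any number of variables. In the two-variable model Eqn.~\ref{Hii} also gives $\int H\,d\omega/2\pi=\sigma A_{12}/(A_{12}-A_{21})$ when $A_{12}\ne A_{21}$. The Harada-Sasa integral of one coordinate can therefore be negative, or larger than $\sigma$.

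If all the coordinates are observed, $I+2H=(2m-I)(2m-I)^\dagger$ with $2m-I=(p-A)(p+A)^{-1}$. Then $\det(I+2H)=1$, and Eqn.~\ref{III} becomes the equality $\sigma=\Psi[H]$.

As a test we take the three-species network of \cite{Xing}. Its rate matrix and its covariance matrix, which solves $AP+PA^T=2I$, are
\[
A=\begin{pmatrix}2&0&0\\-1&1&-1\\-1&0&1\end{pmatrix},\qquad
P=\frac1{18}\begin{pmatrix}9&4&3\\4&36&14\\3&14&21\end{pmatrix}.
\]
Suppose only $x_2$ is perturbed and recorded. Then $\mu=p/(p+1)$ and $H=\Lambda=4\omega^2/(1+\omega^2)^2$. Appendix D gives the following exact values.
\begin{center}
\begin{tabular}{ll}
\hline
Eqn.~\ref{III}, from $H$ alone & $\sigma_a\ge2-\sqrt3$\\
Bound of \cite{BDT}, from fluctuations alone & $\sigma_a\ge1/2$\\
Eqn.~\ref{II}, from $\mu$ and $S$ & $\sigma_a\ge2/3$\\
True partial entropy production & $\sigma_a=90/131\approx0.687$\\
\hline
Eqn.~\ref{V}, assuming linearity & $\sigma\ge1$\\
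True total entropy production & $\sigma=4/3$\\
\hline
\end{tabular}
\end{center}

\medskip
{\bf Case 2}: Several known inequalities follow by discarding part of Eqn.~\ref{I}. Dropping its left side leaves $V_O\ge0$, a fluctuation-response inequality of the type in \cite{DechantSasa,Chun}. Dropping the subtracted term, with $O=O(\mathbf x(t))$, gives the stationary form of the inequality of \cite{CDK}.

Next let $O=\int\theta(t)u(\mathbf x(t))dt$ for a state function $u$ with spectrum $S_u$, so that $V_O\le\sup_\omega S_u\int\theta^2dt$. For one channel, optimizing over $\theta$ gives
\[
\int_0^\infty\Delta_{u(\mathbf x(t))}^2\,dt\le\kappa\sigma\sup_\omega S_u .
\]
With case 4, this is Gu's gap-free bound \cite{Gu} for symmetrically perturbed rates.

For additive noise and confined observed coordinates $\mathbf x_\Omega$, the bound of \cite{BDT} reads in our notation
\[
\sigma_a\ge\av{b\cdot\tilde b}+\av{|E[e\,|\,\mathbf x_\Omega]|^2}.
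\]
The first term is minus the curvature of the correlation function at $t=0^+$. The second is the Fisher information of the marginal density. To compare, add an arbitrary function of $\mathbf x_\Omega(0)$ to the quantities $O$ used in Eqn.~\ref{II}, and let $\Pi$ project on the closed span of their residuals. This span contains all centered functions of $\mathbf x_\Omega(0)$. It also contains $b(0)$, as one sees by concentrating $\theta$ at $t=0$. Since $w=b-e$, our lower bound is
\[
\av{|\Pi w|^2}=\sigma_a-\av{|(1-\Pi)e|^2}=\av{b\cdot\tilde b}+\av{|\Pi e|^2}.
\]
This is never smaller than the bound of \cite{BDT}, and case 1 shows that it can be strictly larger. Their bound has the practical advantage of needing no response measurement.

\medskip
{\bf Case 3}: Consider an overdamped particle with friction $\gamma$ in a bath at temperature $T$ (with $k_B=1$), coupled to arbitrary hidden variables. Let $u$ be its velocity, with spectrum $S_u$ and mobility $\mu_u$. Eqn.~\ref{III} becomes
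\begin{equation}
\sigma\ge\frac{\gamma\av u^2}{T}+\iw\Big[H-\tfrac12\ln(1+2H)\Big],\qquad H=\frac\gamma T\,(S_u-2T\re\mu_u). \label{particle}
\end{equation}
Without the logarithm, the right side is the Harada-Sasa heat flow divided by $T$. The logarithm turns it into a bound that holds even when the hidden variables act as a feedback controller. For example, $H(t)=Qe^{-|t|/\tau}$ is realizable exactly when $Q\tau\ge-1/4$, and Eqn.~\ref{logint} gives
\begin{equation}
\Psi=\frac{(\sqrt{1+4Q\tau}-1)^2}{4\tau}. \label{lor}
\end{equation}
This is positive also for $Q<0$, where the particle draws heat from its bath.

Eqn.~\ref{particle} holds with inertia too. For unit mass let $du=(F_u-\gamma u)dt+\sqrt{2\gamma T}dB$, where the force $F_u$ does not depend on velocities and no other variable shares the noise $B$. Eqn.~\ref{fb} gives $\dot N=\dot B+\sqrt{2\gamma T}\,\partial_u\ln\rho$. Replace Eqn.~\ref{Z} by
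\[
\dot Z=\dot B-\sqrt{2\gamma/T}\,u=\dot N+\sqrt2\,w,\qquad w=-\sqrt{\gamma/T}\,(u+T\partial_u\ln\rho).
\]
The spectrum of $\dot Z$ is again $1+2H$, and $\av{w^2}$ is the particle's share of the entropy production. With the same integrability assumption, the rest of the derivation is unchanged.

\medskip
{\bf Case 4}: Consider an irreducible jump process on finitely many states, with rates $k_{ij}$ from $i$ to $j$ and steady state $\pi_i$. Put $J_{ij}=\pi_ik_{ij}-\pi_jk_{ji}$ and $T_{ij}=\pi_ik_{ij}+\pi_jk_{ji}$. Let $Y$ change by $a_{ij}=-a_{ji}$ at each jump, with $\sum_{ij}T_{ij}a_{ij}a_{ij}^T=4I$. Let the force multiply $k_{ij}$ by $e^{f\cdot a_{ij}/2}$.

Eqn.~\ref{fb} then holds with $b_i=\sum_jk_{ij}a_{ij}$ and $\tilde b_i=\sum_j\pi_jk_{ji}a_{ji}/\pi_i$. The first variation of the logarithm of the path probability is $\frac12\int f\cdot(dY-b\,dt)$, which gives Eqn.~\ref{resp}. Finally $w_i=\sum_jJ_{ij}a_{ij}/2\pi_i$, so the Cauchy-Schwarz inequality gives
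\[
\sigma_a\le\kappa\sum_{ij}\frac{J_{ij}^2}{T_{ij}}\le\kappa\sigma,\qquad \kappa=\max_i\frac1{4\pi_i}\Big\|\sum_jT_{ij}a_{ij}a_{ij}^T\Big\|.
\]
This estimate is the one used in \cite{Gu}; its last step is $(x-y)\ln(x/y)\ge2(x-y)^2/(x+y)$. Section 1.2 used only Eqns.~\ref{sa}--\ref{resp} and the integrability of correlations. Hence Eqns.~\ref{I}, \ref{II}, \ref{III} and \ref{IV} hold for jump processes as well.

\section{Discussions and concluding remarks}

The relation of \cite{Xing} gives the response exactly once the potential of the whole system is known. Here that function is replaced by one number, the entropy production rate, and for one channel we have found exactly how much freedom this leaves to the response. The relations can be read in two directions. A known energy budget limits the error of a response predicted from fluctuations. A measured response and spectrum certify a minimum dissipation, which every candidate model of a biological network must reach, however many species it contains.

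The results concern linear response around a steady state. Optimality is proved for one channel with rational data, and it refers to $\sigma_a$. The optimal models also dissipate in their hidden variables, so the least \emph{total} entropy production compatible with given data may be larger. Eqn.~\ref{V} captures part of this extra cost for linear networks, and we do not claim it for nonlinear ones. The least total cost in the nonlinear case remains open.

\section{Appendix}

\subsection{A}
We prove that $\int\ln|F|\,d\omega\ge0$. The argument is the one behind Bode's sensitivity integral \cite{FL}, and similar arguments give sum rules in spectral theory \cite{KS}.

The kernel $k$ is bounded and integrable, hence square integrable. So $K$ and $F$ are bounded and analytic in the upper half plane and continuous up to the real axis. Also $K\to0$ at infinity, and $\|K(iy)\|=O(1/y)$. A bounded analytic function that is not identically zero has a locally integrable $\ln|F|$ on the real axis and satisfies \cite{Garnett}
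\begin{equation}
\ln|F(iy)|\le\frac1\pi\int_{-\infty}^\infty\frac{y}{y^2+\omega^2}\ln|F(\omega)|\,d\omega . \label{poisson}
\end{equation}
Since $|\ln(1+z)-z|\le|z|^2$ for $|z|\le\frac12$, we have $|\ln|F||\le\ell\|K\|^2$ wherever $\|K\|\le\frac12$. By Parseval's theorem $\ln|F|$ is then integrable on the real axis, and $y\ln|F(iy)|\to0$ as $y\to\infty$. Multiply Eqn.~\ref{poisson} by $y$ and let $y\to\infty$. Dominated convergence gives the claim.

\subsection{B}
We derive Eqn.~\ref{IV}. Since $X(t)=tI+\int_{0^+}^t(t-s)R(s)ds$, the error is
\[
E=X_{FD}-X=\int_0^t(t-s)H(s)\,ds .
\]
Let $\Theta$ be Hermitian with $\|\Theta\|<1$. Apply $\tr M-\ell-\ln\det M\ge0$ to $M=(I-\Theta)^{1/2}(I+2H)(I-\Theta)^{1/2}$. Together with $-x-\ln(1-x)\le x^2/[2(1-|x|)]$, this gives
\begin{equation}
\tr\Theta H\le\tr H-\tfrac12\ln\det(I+2H)+\frac{\tr\Theta^2}{4(1-\|\Theta\|)}. \label{fenchel}
\end{equation}
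Take a real matrix $U$ with $\|U\|_F=1$, and $0<\lambda<2/t^2$. Let $\Theta(\omega)$ be the transform of the kernel with $\Theta(s)=\frac\lambda2(t-s)U$ for $0<s<t$, $\Theta(s)=0$ for $s>t$, and $\Theta(-s)=\Theta(s)^T$. Then $\|\Theta(\omega)\|\le\lambda t^2/2$. Integrating Eqn.~\ref{fenchel}, with Parseval's theorem and Eqn.~\ref{III}, gives
\[
\lambda\tr U^TE\le\sigma'+\frac{\lambda^2t^3}{24(1-\lambda t^2/2)}.
\]
With $1/\lambda=t^2/2+y$ this reads $\tr U^TE\le\sigma't^2/2+\sigma'y+t^3/(24y)$. Minimizing over $y>0$ and maximizing over $U$ gives Eqn.~\ref{IV}.

\subsection{C}
The lower bounds in (i) and (ii) are Eqns.~\ref{II} and \ref{III}, so it remains to construct systems that attain them. The construction adapts the maximum-phase realizations of stochastic realization theory \cite{LP}. Let $Y$ be a periodic coordinate, and
\begin{equation}
dY=(v+c^Tz)\,dt+\sqrt2\,dB,\qquad dz=-Az\,dt+\sqrt2\,\beta\,dB+\beta'\,dW, \label{model}
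\end{equation}
with independent Wiener processes $B$ and $W$. The channel $Y$ has $\kappa=1$, and the force adds $f$ to $\sqrt2\dot B$. In terms of the hidden variables $z-\beta Y$, both the force and $B$ act on $Y$ alone. The data of this model are
\begin{equation}
\mu=1+c^T(p+A)^{-1}\beta,\qquad \Lambda=|c^T(p+A)^{-1}\beta'|^2 .
\end{equation}
Any two strictly proper real rational functions with a common stable monic denominator $d(p)$ can be written as $c^T(p+A)^{-1}\beta$ and $c^T(p+A)^{-1}\beta'$, with $\det(p+A)=d(p)$ and $(c^T,A)$ observable. This is the observer canonical form.

The steady state is uniform in $Y$ and Gaussian in $z$, with covariance given by
\begin{equation}
AP+PA^T=2\beta\beta^T+\beta'\beta'^T . \label{lyap}
\end{equation}
If $P$ is singular we restrict $z$ to its range, which preserves the data and observability. Then $w=v+(c+P^{-1}\beta)^Tz$, and
\begin{equation}
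\sigma'=c^TPc+2c^T\beta+\beta^TP^{-1}\beta . \label{explicit}
\end{equation}

\emph{Proof of (i).} Choose $d$ so that $d\mu$ is a polynomial in $p$ and $|d|^2\Lambda$ is a polynomial in $\omega$. If $\Lambda\not\equiv0$, this even nonnegative polynomial equals $|q(p)|^2$ for a real polynomial $q$ with all its zeros in $\re p\ge0$ and $\deg q<\deg d$. Choose the model with the given $\mu$ and with $c^T(p+A)^{-1}\beta'=q/d$. If $\Lambda\equiv0$, omit $W$ and $h$ in what follows.

The residual of $\int\theta\,dY$ is $\int\theta(t)\eta(t)dt$, where
\[
\eta(t)=c^Te^{-At}z(0)+\int_0^tc^Te^{-A(t-s)}\beta'\,dW(s).
\]
These variables lie in the Hilbert space $\mathcal V$ of all $l^Tz(0)+\int_0^\infty h\,dW$ with $h$ square integrable. Suppose such an element is orthogonal to every $\eta(t)$. The Laplace transform of this condition is
\[
d(p)\,c^T(p+A)^{-1}Pl+q(p)\,\tilde h(p)=0,\qquad\re p>0 .
\]
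The first term is a polynomial, so $\tilde h$ is rational and has no poles in $\re p<0$. A rational Laplace transform of a square integrable function vanishes at infinity and has no poles in $\re p\ge0$. Hence $h=0$, and observability gives $Pl=0$. The residuals therefore span $\mathcal V$, which contains $w(0)-v$. Thus $\Sigma[\mu,S]=\sigma'$, with the value in Eqn.~\ref{explicit}.

\emph{Proof of (ii).} Write $1+2H=|q/d|^2$ with real monic polynomials of equal degree, the zeros of $d$ in $\re p<0$ and those of $q$ in $\re p\ge0$. Take $\beta'=0$ and $2\mu-1=q/d$. The model then has the prescribed $H$, and $q(p)=\det(p+A+2\beta c^T)$. Since $q$ and $d$ are coprime, $P$ is invertible. Multiplying Eqn.~\ref{lyap} by $P^{-1}$ and taking the trace gives $\beta^TP^{-1}\beta=\tr A$.

For complex $z_1,z_2$ one has, as a principal value at infinity,
\begin{equation}
\iw\ln\Big|\frac{p-z_1}{p-z_2}\Big|^2=|\re z_1|-|\re z_2| . \label{logint}
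\end{equation}
It follows that
\[
\iw\ln(1+2H)=-\tr(A+2\beta c^T)-\tr A,\qquad \iw H=\Cov(b,w)=c^TPc+c^T\beta .
\]
So $\Psi[H]=c^TPc+2c^T\beta+\tr A$, which equals $\sigma'$ by Eqn.~\ref{explicit}.

\emph{Proof of (iii).} By (ii) we may take $\sigma'=\Psi[H]$. First let $H(s)=\epsilon H_0(|s|)$, where $H_0$ is a finite sum of decaying exponentials. As $\epsilon\to0$,
\[
\Psi=2\epsilon^2\int_0^\infty H_0^2\,ds+O(\epsilon^3),\qquad E=\epsilon\int_0^t(t-s)H_0\,ds .
\]
Such $H_0$ approximate $\max(t-s,0)$ in mean square. So $E/\sqrt{\sigma'}$ comes arbitrarily close to $\sqrt{t^3/6}$, while the second term of Eqn.~\ref{IV} is negligible. Next use Eqn.~\ref{lor} with $Q>0$ and $\tau\to\infty$. Then $\sigma'\to Q$ and $E\to Qt^2/2$, and the first term of Eqn.~\ref{IV} is negligible for large $Q$.

The diffusion matrix of Eqn.~\ref{model} may be singular. Adding independent noise of amplitude $\epsilon$ to each component of $z$ makes it positive definite. This leaves $\mu$ unchanged and alters $S$ and $\sigma_a$ by $O(\epsilon^2)$. The optimal models are thus limits of systems with finite total entropy production.

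\subsection{D}
We evaluate the entries of the table in case 1. From $\nu=(P^{-1}-A)\mathbf x$ one finds $\sigma=4/3$ and $\sigma_a=\av{\nu_2^2}=90/131$. The bound of \cite{BDT} is $-(A^2P)_{22}+1/P_{22}=0+1/2$.

Since $H=\Lambda$, Eqn.~\ref{V} gives $\int H\,d\omega/2\pi=1$. Also $1+2H=(\omega^4+10\omega^2+1)/(1+\omega^2)^2$, so Eqn.~\ref{logint} gives $\Psi=1-\frac12(\sqrt{12}-2)=2-\sqrt3$.

For $\Sigma$ we have $d=(p+1)^2$ and $q=2p$. An observable model of the form of Eqn.~\ref{model} is
\[
A=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\quad c=\begin{pmatrix}-1\\1\end{pmatrix},\quad \beta=\begin{pmatrix}1\\0\end{pmatrix},\quad \beta'=\begin{pmatrix}0\\2\end{pmatrix},\quad P=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
Eqn.~\ref{explicit} gives $\Sigma=2-2+2/3=2/3$.

\end{document}
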